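\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\title{The Optimal Overhead of One-Shot\\ Quantum Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In \emph{channel simulation}, a sender and a receiver reproduce one use of a noisy channel by means of shared entanglement and a single noiseless message. The problem has a semidefinite relaxation, in which entanglement is replaced by arbitrary non-signaling correlations. Suppose that $k$ possible messages suffice in the relaxation. If the channel has a classical input, rejection sampling with $\ell$ messages has error at most $(1-1/k)^\ell$, so error $\eps$ costs only about $\log_2\ln(1/\eps)$ extra bits. Oufkir, Fawzi and Berta left open whether such a bound holds for channels with a quantum input.

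We show that it does not, and we find the bound that replaces it. For $k\ll\ell\ll k^2$, the optimal error on the worst channel is $(1+o(1))\,k/(4\ell)$ in diamond distance. The worst-case overhead is therefore $\log_2(1/\eps)-2+o(1)$ bits. Our protocol works for every channel and in every dimension, and improves on the error $O(\sqrt{k/\ell})$ given by convex splitting. Our lower bound holds for all one-way protocols, with any amount of entanglement, even when the channel is a measurement. We also obtain the corresponding sharp bounds for channel coding.
\end{abstract}

\section{Introduction}

In the channel simulation problem \cite{bdhsw,bcr}, a sender holds the input of a quantum channel $\cN$, and a distant receiver must produce its output. The two share an entangled state of their choice, and the sender may transmit one of $\ell$ classical messages. The simulation must be accurate on all inputs, including those entangled with a third party.

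The best achievable error is an optimum over shared states of unbounded dimension, so it is usually studied through a relaxation. If the parties may share any non-signaling correlation, the number $k$ of messages they need is given by a semidefinite program \cite{dw,fwtb}. Up to rounding, $\log_2 k$ is the \emph{max-information} of the channel. This quantity and its smoothed versions underlie the one-shot theory of channel simulation and of quantum state splitting.

The usefulness of the relaxation depends on how well it can be rounded. For channels with a classical input, Oufkir, Fawzi and Berta \cite{ofb} convert a non-signaling simulation with $k$ messages into a physical one with $\ell$ messages and
\begin{equation}\label{eq:classical}
\text{error}\;\le\;(1-1/k)^{\ell}\;\le\; e^{-\ell/k}.
\end{equation}
The conference version of their work \cite{bfo} claimed similar bounds for all quantum channels. The authors later retracted that claim and posed its validity as an open question \cite[Section~1.2]{ofb}. For general channels, convex splitting \cite{adj,cjt} gives error $O(\sqrt{k/\ell})$. The number of extra bits needed for error $\eps$ could thus have been anywhere from about $\log_2\ln(1/\eps)$ to about $2\log_2(1/\eps)$.

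We close this gap. Our results are the following.
\begin{itemize}
\item We give a protocol that rounds every non-signaling simulation with error at most
\[
\frac{k}{4\ell}+66\Big(\frac{k}{\ell}\Big)^{3/2}.
\]
As in \cite{ofb}, the guarantee is an inequality between the two channels, so it also yields an approximation ratio for the success probability.

\item We construct measurement channels on which \emph{every} protocol has error at least $(1-o(1))\,k/(4\ell)$, as long as $k\ll\ell\ll k^2$. Hence the optimal overhead is $\log_2(1/\eps)-2+o(1)$ bits. The bound \eqref{eq:classical} already fails at $\ell=4k$, and an exact simulation can require $2\log_2k-O(1)$ bits.
\end{itemize}

One step of our upper bound echoes an idea that Horel, Ioannidis and Muthukrishnan \cite{him} used for budgeted experimental design. They obtain a relaxation by moving an expectation inside a nonlinear function of a random matrix sum, and they bound the resulting loss by matrix convexity. The non-signaling relaxation can be viewed in a similar way. A natural protocol normalizes the sender's measurement by $S^{-1/2}$, where $S$ is a sum of $\ell$ independent projections. If $S$ could be replaced by its expectation, the simulation would be perfect. We compute the leading term of the loss in this replacement, and use matrix convexity to cancel the remainder exactly.

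For the lower bound we must show that no protocol avoids this loss, however the receiver's measurements for different messages are correlated. We build a witness from these measurements. Its variance is no larger than that of an independent sum, and this holds as an operator inequality, so it holds for every shared state.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:approx} states our two main estimates, and Section~\ref{sec:main} applies them to channel simulation. Section~\ref{sec:concl} describes the cases that our bounds do not settle. The appendices contain the proofs and some extensions.

\section{Related work}\label{sec:related}

\paragraph{Relaxations by Exchanging an Expectation}
Horel \emph{et al.}~\cite{him} consider $\E\log\det(I+\sum_{i\in S}x_ix_i^T)$ for an independently sampled set $S$. Using the monotonicity and convexity of the matrix inverse, they show that it is within a factor $2$ of the concave function obtained by moving the expectation inside. Our Lemma~\ref{lem:exchange} makes a similar comparison with a different matrix function. Our expectations are partial traces, and we need a factor that tends to $1$ at the optimal rate.

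\paragraph{Simulating Channels with a Classical Input}
Rejection sampling is the standard tool in this case \cite{hjmr}. The bound \eqref{eq:classical} is proved in \cite{ofb} for classical channels with shared randomness, and is extended there to classical-quantum channels with shared entanglement. A sender who knows the input can retry after each rejection. With a quantum input, a rejection may disturb the state.

\paragraph{Simulating Channels with a Quantum Input}
The quantum reverse Shannon theorem \cite{bdhsw,bcr} gives the asymptotic communication rate, and Li and Yao \cite{ly} determine the error exponent below a critical rate. In the one-shot setting, the convex split lemma of Anshu, Devabathini and Jain \cite{adj} gives infidelity $O(k/\ell)$ on a fixed input. Cao, Jain and Tomamichel \cite{cjt} show that a single protocol achieves this on all inputs. The bounds of \cite{ofb} for general channels rest on these two results. We improve the resulting diamond distance quadratically, and we show that the order $k/\ell$ of the infidelity cannot be improved by any protocol.

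\paragraph{Port-Based Teleportation}
For the identity channel, our protocol is a slight modification of the port-based teleportation scheme of Ishizaka and Hiroshima \cite{ih}. Christandl \emph{et al.}~\cite{pbt} show that the standard version of that scheme has infidelity asymptotic to $(d^2-1)/(4\ell)$ in fixed dimension $d$. The constant $1/4$ in our upper bound was thus known in this special case, where $k=d^2$. Lower bounds for port-based teleportation restrict the receiver to selecting a subsystem. They do not apply to our problem, in which the identity channel is simulated exactly by ordinary teleportation.

\paragraph{Channel Coding}
Barman and Fawzi \cite{bf} found the optimal rounding of the non-signaling relaxation for coding over classical channels. Fawzi, Seif and Szil\'agyi \cite{fss} studied classical-quantum channels. Oufkir and Berta \cite{ob} extended the trade-off of \cite{bf} to measurement channels, but did not obtain it for general channels. We show in Appendix~\ref{app:ext} that it fails in general.

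\paragraph{Noncommutative Probability}
Our Lemma~\ref{lem:correct} is a dual form of a noncommutative Rosenthal inequality, of the kind studied by Junge and Xu \cite{jx}. We prove it by the truncate-and-iterate method of Haagerup and Musat \cite{hm}. Our hard channels approximate freely independent projections. The model for these projections, and the norm estimate \eqref{eq:column}, are standard tools due to Voiculescu \cite{vdn}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Channels}

All physical systems are finite-dimensional. A \emph{channel} from $A$ to $B$ is a completely positive, trace-preserving map from operators on $A$ to operators on $B$. A \emph{measurement} is a family of positive semidefinite operators $(M_x)$ with sum $I$. It defines the \emph{measurement channel} $X\mapsto\sum_x\Tr(M_xX)\,|x\rangle\langle x|$.

For operators, $X\preceq Y$ means that $Y-X$ is positive semidefinite, and $\norm{X}$ is the operator norm. For maps, $\cM\preceq\cN$ means that $\cN-\cM$ is completely positive. The \emph{diamond distance} $\Delta(\cM,\cN)=\frac12\norm{\cM-\cN}_\diamond$ is the largest difference between the probabilities with which the two channels pass a test, where the test may use an input entangled with a reference system.

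Throughout, $\ell\ge k\ge2$ are integers, and
\[
p=1/k,\qquad q=1-p,\qquad c=\ell/k\ge1.
\]

\subsection{Channel Simulation: Non-Signaling Case}

We call a channel $\cN$ \emph{$k$-dominated} if there is a state $\tau$ on $B$ such that
\begin{equation}\label{eq:dom}
\cN\preceq k\,\mathcal R_\tau,\qquad\text{where }\mathcal R_\tau(X)=\Tr(X)\,\tau .
\end{equation}
These are exactly the channels that can be simulated with $k$ classical messages and non-signaling correlations \cite{dw,fwtb,ofb}. Our proofs use only \eqref{eq:dom}. A measurement channel with $n$ outcomes and $M_x\preceq(k/n)I$ for all $x$ is $k$-dominated, with $\tau$ uniform.

\subsection{Channel Simulation: Entanglement-Assisted Case}

An \emph{$\ell$-message protocol} consists of a shared state $\psi$ on $A'B'$, a measurement $(\Lambda_m)_{m\in[\ell]}$ on $AA'$ for the sender, and channels $\mathcal D_m$ from $B'$ to $B$ for the receiver. It implements the channel
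\[
\cM(X)=\sum_{m}\mathcal D_m\big(\Tr_{AA'}[\Lambda_m(X\otimes\psi)]\big).
\]
By teleportation and superdense coding, a quantum message of dimension $d$ is equivalent to $d^2$ classical messages, so this model covers quantum communication too.

Let $\eps(\cN,\ell)$ be the infimum of $\Delta(\cM,\cN)$ over all $\ell$-message protocols. The quantity we study is the worst-case rounding error
\[
\eps^*(k,\ell)=\sup\{\eps(\cN,\ell):\cN\text{ is $k$-dominated}\},
\]
where the dimensions of $A$ and $B$ are unrestricted.

\section{Approximation Results}\label{sec:approx}

This section contains two estimates about operators. The first says how well a sender can select one of $\ell$ independent copies of a test. The second says that, for suitable tests, correlations between the copies do not help to leading order.

\subsection{Rounding with Independent Copies}\label{sec:round}

Fix a state $\rho$ on a system $R$. For an operator $X$ on $AR$, let $\E X=\Tr_R[X(I\otimes\rho)]$, which is an operator on $A$. On $AR_1\cdots R_\ell$, we write $X_m$ for $X$ acting on $AR_m$. We let $\E_m$ average all registers $R_j$ with $j\ne m$ in the same way, and view the result as an operator on $AR$.

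These maps are positive and unital. Factors that act trivially on the averaged registers can be pulled out on either side. Moreover, $\E_mW=U^\dagger(W\otimes I)U$, where the isometry $U$ appends purifications of $\rho$. Since $UU^\dagger\preceq I$, we have the matrix Jensen inequality
\begin{equation}\label{eq:jensen}
(\E_mW)^\dagger(\E_mW)\preceq\E_m(W^\dagger W).
\end{equation}

A family $K=(K_1,\dots,K_\ell)$ of operators on $AR_1\cdots R_\ell$ is \emph{symmetric} if $K_m$ is obtained from $K_1$ by swapping $R_1$ and $R_m$. Its \emph{mean} is $\bar K=\E_mK_m$, which does not depend on $m$. We use the following norms on families and on operators on $AR$:
\[
\norm{K}^2=\Big\lVert\sum_mK_m^\dagger K_m\Big\rVert,\qquad
\norm{X}_*^2=\max\big\{\norm{X}^2,\ \ell\,\norm{\E(X^\dagger X)}\big\}.
\]
Inequality \eqref{eq:jensen} bounds the mean of a family by an average, with no need for a bound on $\norm K$.

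\begin{lemma}\label{lem:mean}
Every symmetric family satisfies $\norm{\bar K}_*^2\le\big\lVert\E_1\sum_mK_m^\dagger K_m\big\rVert$.
\end{lemma}

Now let $\Pi$ be a projection on $AR$ with $\E\Pi=pI$, and let $S=\sum_m\Pi_m$. Consider the square-root family $K_m=\Pi_mS^{-1/2}$, with the inverse taken on the support of $S$. The expectation of $S$ is $cI$, so moving the expectation inside suggests that $\bar K\approx\Pi/\sqrt c$. The next lemma quantifies this.

\begin{lemma}[Exchange]\label{lem:exchange}
The square-root family has $\norm K\le1$, and there is a scalar $a\ge1-\frac1{8c}$ such that
$\norm{a\Pi/\sqrt c-\bar K}_*\le\sqrt{203}\,c^{-3/2}$.
\end{lemma}

An approximate identity of this kind does not give an operator inequality, because $\Pi$ has a kernel. We therefore cancel the remainder exactly.

\begin{lemma}[Correction]\label{lem:correct}
Every operator $X$ on $AR$ is the mean of a symmetric family $K$ with $\norm K\le2.3\,\norm X_*$.
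\end{lemma}

Define
\[
\gamma(c)=\left(\frac{1-1/(8c)}{1+33c^{-3/2}}\right)^2\;\ge\;1-\frac1{4c}-\frac{66}{c^{3/2}}.
\]
The lemmas combine to give the following proposition. All four statements are proved in Appendix~\ref{app:round}.

\begin{proposition}\label{prop:round}
If $\Pi$ is a projection on $AR$ with $\E\Pi=pI$, then there is a measurement $(\Lambda_m)_{m\in[\ell]}$ on $AR_1\cdots R_\ell$ with $\E_m\Lambda_m\succeq\frac{\gamma(c)}{c}\,\Pi$ for all $m$.
\end{proposition}

\subsection{A Limit on All Roundings}\label{sec:limit}

Fix $n$, and consider the free product of $n$ cyclic groups of order $k$, with generators $s_1,\dots,s_n$. A free product of finite groups is residually finite \cite{gruenberg}. So for each $r\ge2$ it has a finite quotient $G_r$ in which $s_{x_1}^{j_1}\cdots s_{x_t}^{j_t}\ne1$ whenever $1\le t\le r$, $x_i\ne x_{i+1}$ and $0<j_i<k$. In the regular representation on $\mathbb C^{G_r}$, let
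\begin{equation}\label{eq:proj}
P_x=\frac1k\sum_{j=0}^{k-1}s_x^j,\qquad \chi_x=P_x-pI .
\end{equation}
Each $P_x$ is a real orthogonal projection. Writing $\tr$ for the normalized trace, the choice of $G_r$ gives
\begin{equation}\label{eq:free}
\tr(\chi_{x_1}\cdots\chi_{x_t})=0\qquad\text{if }1\le t\le r\text{ and }x_i\ne x_{i+1}\text{ for all }i.
\end{equation}

A \emph{strategy} consists of a state $\psi$ on a finite-dimensional space $\cK$, a measurement $(A^m_x)_{x\in[n]}$ on $\cK$ for each $m\in[\ell]$, and positive linear functionals $\omega_1,\dots,\omega_\ell$ on the operators of $\cK\otimes\mathbb C^{G_r}$ whose sum is the product state $\psi\otimes\tr$. Its \emph{value} is
\[
\sum_m\omega_m(T_m),\qquad\text{where }T_m=\sum_xA^m_x\otimes P_x .
\]
In our application, $\omega_m$ is the unnormalized state of the receiver and the reference when message $m$ is sent. The receiver outputs $x$, and $T_m$ tests whether the reference lies in the range of $P_x$. Let $v_r$ be the supremum of the values of all strategies.

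As $r\to\infty$, the $P_x$ approach the following model. Let $\cF$ have an orthonormal basis indexed by the words over $[n]$ with no two equal adjacent letters, and let $\Omega$ be the empty word. Set $V_xw=xw$ if $w$ does not begin with $x$, and $V_xw=0$ otherwise. Then $D_x=V_xV_x^\dagger$ projects on the words beginning with $x$. On $\cF$ we define
\begin{equation}\label{eq:fock}
\chi_x=(q-p)D_x+\sqrt{pq}\,(V_x+V_x^\dagger),\qquad P_x=\chi_x+pI .
\end{equation}

\begin{lemma}[Limit]\label{lem:limit}
There are a Hilbert space $\cK$, a unit vector $\xi\in\cK$, projective measurements $(A^m_x)_x$ on $\cK$, and vectors $\Psi_1,\dots,\Psi_\ell\in\cK\otimes\cF$ with the following properties. Put $\Psi=\xi\otimes\Omega$, and let $\mathfrak A$ be the norm-closed algebra generated by all $A^m_x\otimes I$ and $I\otimes P_x$. Then
\begin{equation}\label{eq:split}
\sum_m\ip{\Psi_m}{W\Psi_m}=\ip{\Psi}{W\Psi}\qquad\text{for all }W\in\mathfrak A,
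\end{equation}
and $\sum_m\ip{\Psi_m}{T_m\Psi_m}=\limsup_rv_r$.
\end{lemma}

The obvious witness is $\sum_mT_m$, but its variance is large when many messages lead to the same output. We damp such repetitions with a matrix inverse. Let
\[
N_x=\sum_mA^m_x,\qquad \sigma_x=2I-2(I+N_x)^{-1},\qquad Z=\sum_x\sigma_x\otimes\chi_x\in\mathfrak A .
\]
The witness $Z$ has mean zero and variance at most $c$, yet it is essentially at least $1$ on the part of each $\Psi_m$ that passes its test.

\begin{lemma}[Witness]\label{lem:witness}
We have $\ip\Psi{Z\Psi}=0$, $\norm{Z\Psi}^2\le c$ and $\norm Z\le2\sqrt c+2$. Moreover,
\[
\sum_m\ip{T_m\Psi_m}{Z\,T_m\Psi_m}\;\ge\;\sum_m\ip{\Psi_m}{T_m\Psi_m}-31\sqrt\ell/k .
\]
\end{lemma}

These facts are incompatible unless the tests sometimes fail. With $t_+=\max\{t,0\}$, define
\[
\delta(k,\ell)=\frac{\big(1-31\sqrt\ell/k\big)_+^2}{4(\sqrt c+1)^2}.
\]

\begin{proposition}\label{prop:limit}
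For every $n$, $\ \limsup_{r\to\infty}v_r\le1-\delta(k,\ell)$.
\end{proposition}

The two lemmas and the proposition are proved in Appendix~\ref{app:limit}.

\section{Optimal Protocol for Channel Simulation}\label{sec:main}

Our protocol has the same form as rejection sampling. The parties share $\ell$ purifications of the state $\tau$ in \eqref{eq:dom}. The sender applies the measurement of Proposition~\ref{prop:round} to the input and to her halves of these states, and sends the outcome $m$. The receiver outputs his half of the $m$-th state.

\begin{theorem}\label{thm: upper}
For every $k$-dominated channel $\cN$ and every $\ell\ge k$, there is an $\ell$-message protocol implementing a channel $\cM\succeq\gamma(\ell/k)\,\cN$. Consequently,
\[
\eps^*(k,\ell)\le\frac{k}{4\ell}+66\Big(\frac k\ell\Big)^{3/2},
\]
and $1-\Delta(\cM,\mathcal W)\ge\gamma(\ell/k)\big(1-\Delta(\cN,\mathcal W)\big)$ for every channel $\mathcal W$.
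\end{theorem}

The last inequality says that $\gamma(\ell/k)$ is an approximation ratio for the success probability of simulating an arbitrary target $\mathcal W$.

For large $n$, the operators $(k/n)P_x$ almost form a measurement. After normalizing them, we obtain the matching lower bound from Proposition~\ref{prop:limit}.

\begin{theorem}\label{thm:lower}
For all $\ell\ge k\ge2$,
\[
\eps^*(k,\ell)\ge\delta(k,\ell)=\frac{\big(1-31\sqrt\ell/k\big)_+^2}{4\big(\sqrt{\ell/k}+1\big)^2}.
\]
This remains true if the supremum is restricted to measurement channels, and protocols are tested only on a maximally entangled input.
\end{theorem}

Let $\ell_\eps(k)$ be the least $\ell\ge k$ with $\eps^*(k,\ell)\le\eps$, and let $h(\eps)=\sup_k\log_2(\ell_\eps(k)/k)$ be the worst-case overhead in bits.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $\ell/k\to\infty$ and $\ell/k^2\to0$, then $\eps^*(k,\ell)=(1+o(1))\,k/(4\ell)$.
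\item[(b)] As $\eps\to0$, $\ h(\eps)=\log_2(1/\eps)-2+o(1)$.
\item[(c)] The bound \eqref{eq:classical} fails for some measurement channel whenever $k\ge2^{18}$ and $\ell=4k$.
\item[(d)] For $k\ge2^{10}$, some $k$-dominated measurement channel has no exact simulation with at most $2\log_2k-10$ bits.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm: upper} is proved in Appendix~\ref{app:upper}. Theorem~\ref{thm:lower} and the corollary are proved in Appendix~\ref{app:lower}.

\section{Conclusions}\label{sec:concl}

With a quantum input, the error of channel simulation decays only inversely with the number of messages, up to nearly $k^2$ messages. In this range, the loss from exchanging an expectation with a matrix square root is also the leading term of the optimal error. More elaborate shared states and decoders do not improve it in the worst case.

Our bounds do not determine $\eps^*(k,\ell)$ when $\ell/k$ stays bounded, or when $\ell$ is of order $k^2$ or larger. In particular, we refute \eqref{eq:classical} as a general bound, but make no claim about its special case $\ell=k$. Our hard channels have large dimension and are not tensor powers of a fixed channel, so we also make no claim about error exponents. It would be interesting to find a version of our witness that tensorizes.

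\begin{thebibliography}{99}
\bibitem{adj} A.~Anshu, V.~K. Devabathini, and R.~Jain. Quantum communication using coherent rejection sampling. \emph{Phys. Rev. Lett.}, 119:120506, 2017.
\bibitem{ajw} A.~Anshu, R.~Jain, and N.~A. Warsi. Building blocks for communication over noisy quantum networks. \emph{IEEE Trans. Inf. Theory}, 65(2), 2019.
\bibitem{bf} S.~Barman and O.~Fawzi. Algorithmic aspects of optimal channel coding. \emph{IEEE Trans. Inf. Theory}, 64(2), 2018.
\bibitem{bdhsw} C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter. The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels. \emph{IEEE Trans. Inf. Theory}, 60(5), 2014.
\bibitem{bcr} M.~Berta, M.~Christandl, and R.~Renner. The quantum reverse Shannon theorem based on one-shot information theory. \emph{Commun. Math. Phys.}, 306, 2011.
\bibitem{bfo} M.~Berta, O.~Fawzi, and A.~Oufkir. Optimality of meta-converse for channel simulation. In \emph{ISIT}, 2024.
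\bibitem{cjt} M.~X. Cao, R.~Jain, and M.~Tomamichel. Quantum channel simulation in fidelity is no more difficult than state splitting. In \emph{ISIT}, 2024.
\bibitem{pbt} M.~Christandl, F.~Leditzky, C.~Majenz, G.~Smith, F.~Speelman, and M.~Walter. Asymptotic performance of port-based teleportation. \emph{Commun. Math. Phys.}, 381, 2021.
\bibitem{dw} R.~Duan and A.~Winter. No-signalling-assisted zero-error capacity of quantum channels and an information theoretic interpretation of the Lov\'asz number. \emph{IEEE Trans. Inf. Theory}, 62(2), 2016.
\bibitem{fwtb} K.~Fang, X.~Wang, M.~Tomamichel, and M.~Berta. Quantum channel simulation and the channel's smooth max-information. \emph{IEEE Trans. Inf. Theory}, 66(4), 2020.
\bibitem{fss} O.~Fawzi, J.~Seif, and D.~Szil\'agyi. Approximation algorithms for classical-quantum channel coding. In \emph{ISIT}, 2019.
\bibitem{gruenberg} K.~W. Gruenberg. Residual properties of infinite soluble groups. \emph{Proc. London Math. Soc.}, 7, 1957.
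\bibitem{hm} U.~Haagerup and M.~Musat. On the best constants in noncommutative Khintchine-type inequalities. \emph{J. Funct. Anal.}, 250, 2007.
\bibitem{hjmr} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan. The communication complexity of correlation. \emph{IEEE Trans. Inf. Theory}, 56(1), 2010.
\bibitem{him} T.~Horel, S.~Ioannidis, and S.~Muthukrishnan. Budget feasible mechanisms for experimental design. arXiv preprint, 2013.
\bibitem{ih} S.~Ishizaka and T.~Hiroshima. Asymptotic teleportation scheme as a universal programmable quantum processor. \emph{Phys. Rev. Lett.}, 101:240501, 2008.
\bibitem{jx} M.~Junge and Q.~Xu. Noncommutative Burkholder/Rosenthal inequalities II: applications. \emph{Israel J. Math.}, 167, 2008.
\bibitem{ly} K.~Li and Y.~Yao. Reliable simulation of quantum channels: the error exponent. arXiv:2112.04475.
\bibitem{ob} A.~Oufkir and M.~Berta. Quantum channel coding: approximation algorithms and strong converse exponents. \emph{Quantum}, 9:1877, 2025.
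\bibitem{ofb} A.~Oufkir, O.~Fawzi, and M.~Berta. Optimality of meta-converse for channel simulation. Full version, arXiv:2410.08140.
\bibitem{vdn} D.~Voiculescu, K.~Dykema, and A.~Nica. \emph{Free Random Variables}. American Mathematical Society, 1992.
\end{thebibliography}

\appendix

\section{Proofs of Statements in Section~\ref{sec:round}}\label{app:round}

\subsection{Proof of Lemma~\ref{lem:mean}}

Let $W=\E_1\sum_mK_m^\dagger K_m$. By \eqref{eq:jensen}, $\bar K^\dagger\bar K\preceq\E_1(K_1^\dagger K_1)\preceq W$. Averaging the remaining register and using symmetry,
\[
\ell\,\E(\bar K^\dagger\bar K)\preceq\ell\,\E\,\E_1(K_1^\dagger K_1)=\E W\preceq\norm W\,I .
\]
So both terms in the definition of $\norm{\bar K}_*^2$ are at most $\norm W$.\qed

\subsection{Proof of Lemma~\ref{lem:exchange}}

The sum $\sum_mK_m^\dagger K_m$ is the projection on the support of $S$, so $\norm K\le1$. Put
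\[
\theta=\Pi-pI,\qquad u=\frac Sc-I=\frac1c\sum_m\theta_m,\qquad g(t)=1-\frac t2+\frac{3t^2}8 .
\]
Then $\E\theta=0$, $\E\theta^2=pqI$ and $\Pi\theta=q\Pi$. We compare $K$ with the symmetric family $K'_m=\Pi_m\,g(u)/\sqrt c$.

\paragraph{The mean of $K'$.}
If some index $j\ne1$ occurs exactly once in a product of the $\theta_m$, then $\E_1$ of that product is zero, as one sees by averaging $R_j$ first. Hence $\E_1u=\theta/c$ and $\E_1u^2=(\theta^2+(\ell-1)pqI)/c^2$. Since $(\ell-1)p=c-p$, the mean of $K'$ is $a\Pi/\sqrt c$, where
\[
a=1-\frac q{2c}+\frac{3q(q+c-p)}{8c^2}=1-\frac q{8c}+\frac{3q(q-p)}{8c^2}\ge1-\frac1{8c}.
\]

\paragraph{The remainder.}
The derivative of $\sqrt{1+t}\,g(t)$ is $15t^2/(16\sqrt{1+t})$. So for all $t\ge-1$,
\[
\big|\sqrt{1+t}\,g(t)-1\big|=|t|^3\int_0^1\frac{15s^2\,ds}{16\sqrt{1+ts}}\le|t|^3\int_0^1\frac{15s^2\,ds}{16\sqrt{1-s}}=|t|^3 .
\]
Let $J=K'-K$. The operator $\sum_mJ_m^\dagger J_m$ equals $(\sqrt{I+u}\,g(u)-I)^2$ on the support of $S$ and vanishes on its kernel. It is therefore at most $u^6$. By Lemma~\ref{lem:mean}, it remains to show that $\norm{\E_1u^6}\le203c^{-3}$.

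\paragraph{The sixth moment.}
Expand $(cu)^6$ into products $\theta_{j_1}\cdots\theta_{j_6}$. We need only consider products in which every index other than $1$ that occurs does so at least twice. Take such a product, with $b\le3$ distinct indices other than $1$.

Averaging $R_j$ is conjugation by the isometry $U_j$ that appends a purification of $\rho$ on $R_j$. This isometry passes through every $\theta_i$ with $i\ne j$. Move $U_j$ next to the rightmost $\theta_j$, and $U_j^\dagger$ next to the leftmost one. We have $\norm{\theta_jU_j}^2=\norm{\E\theta^2}\le p$, and the remaining factors have norm at most $1$. So $\E_1$ of the product has norm at most $p^b$.

Assign to the product a partition of its six positions: the positions with index $1$ are singletons, and the others are grouped by index. Each partition accounts for at most $\ell^b$ products, of total norm at most $(\ell p)^b\le c^3$ after averaging. A set of six elements has $203$ partitions. Thus $\norm{\E_1(cu)^6}\le203c^3$.\qed

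\subsection{Proof of Lemma~\ref{lem:correct}}

Suppose first that $\norm X_*\le1$. Put $Y=X^\dagger X$ and $H=\sum_mY_m$, so that $Y\preceq I$ and $\ell\,\E Y\preceq I$. Define the symmetric families
\[
K_m=4X_m(4I+H)^{-1},\qquad J_m=X_m-K_m=X_mH(4I+H)^{-1}.
\]
Since $(4+t)^2\ge16t$,
\[
\sum_mK_m^\dagger K_m=16H(4I+H)^{-2}\preceq I,\qquad
\sum_mJ_m^\dagger J_m=H^3(4I+H)^{-2}\preceq\frac{H^2}{16}.
\]
Write $H=\big(Y_1+(\ell-1)\E Y\big)+\sum_{m\ge2}(Y_m-\E Y)$. The cross terms of $H^2$ vanish under $\E_1$, and $\E(Y-\E Y)^2\preceq\E Y^2\preceq\E Y$. Hence
\[
\E_1H^2=\big(Y+(\ell-1)\E Y\big)^2+(\ell-1)\,\E(Y-\E Y)^2\preceq4I+I .
\]
Lemma~\ref{lem:mean} now gives $\norm{X-\bar K}_*=\norm{\bar J}_*\le\sqrt5/4$.

By scaling, every $X$ has a symmetric family $K$ with $\norm K\le\norm X_*$ and $\norm{X-\bar K}_*\le\frac{\sqrt5}4\norm X_*$. Apply this to $X-\bar K$, repeat, and add the resulting families. The sum has mean $X$ and norm at most $\norm X_*/(1-\sqrt5/4)\le2.3\norm X_*$.\qed

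\subsection{Proof of Proposition~\ref{prop:round}}

Take the family of Lemma~\ref{lem:exchange}, and add to it the family that Lemma~\ref{lem:correct} gives for the remainder $a\Pi/\sqrt c-\bar K$. The sum has mean $a\Pi/\sqrt c$. Its norm is at most $1+33c^{-3/2}$, because $2.3\sqrt{203}<33$.

Let $K''$ be this sum divided by $1+33c^{-3/2}$. Then $\sum_m(K''_m)^\dagger K''_m\preceq I$, and \eqref{eq:jensen} gives
\[
\E_m\big((K''_m)^\dagger K''_m\big)\succeq\frac{a^2}{c\,(1+33c^{-3/2})^2}\,\Pi\succeq\frac{\gamma(c)}c\,\Pi .
\]
Set $\Lambda_m=(K''_m)^\dagger K''_m$, and add the missing part of the identity to $\Lambda_1$.\qed

\section{Proofs of Statements in Section~\ref{sec:limit}}\label{app:limit}

We first record some properties of the model \eqref{eq:fock}. For fixed $x$, the space $\cF$ is the orthogonal sum of the planes spanned by $w$ and $xw$, where $w$ does not begin with $x$. On each plane,
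\[
P_x=\begin{pmatrix}p&\sqrt{pq}\\ \sqrt{pq}&q\end{pmatrix},\qquad D_x=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
So $P_x$ is a projection, and $\norm{P_x-D_x}=\sqrt p$. The $D_x$ are mutually orthogonal. We also have $V_xD_x=0$, $D_xV_y=\delta_{xy}V_x$ and $V_x^\dagger V_y=\delta_{xy}(I-D_x)$. The last identity implies that, for any operators $B_x$ on $\cK$,
\begin{equation}\label{eq:column}
\Big\lVert\sum_xB_x\otimes V_x\Big\rVert^2\le\Big\lVert\sum_xB_x^\dagger B_x\Big\rVert,\qquad
\Big\lVert\sum_xB_x\otimes V_x^\dagger\Big\rVert^2\le\Big\lVert\sum_xB_xB_x^\dagger\Big\rVert .
\end{equation}
Finally, if $x_i\ne x_{i+1}$ for all $i$, then
\begin{equation}\label{eq:word}
\chi_{x_1}\cdots\chi_{x_t}\Omega=(pq)^{t/2}\,x_1\cdots x_t .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:limit}}

By Naimark's theorem, we may assume that the measurements in a strategy are projective. This only tensors $\psi$ and every $\omega_m$ with one fixed ancilla state.

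Choose a sequence of strategies, with $r\to\infty$, whose values tend to $\limsup_rv_r$. View each $\omega_m$ as a functional on noncommutative polynomials in the symbols $A^m_x$ and $P_x$. There are countably many monomials, and $|\omega_m|\le1$ on each of them. We can therefore pass to a subsequence along which every $\omega_m$ converges on every polynomial. From now on $\omega_m$ denotes the limit, which is a positive functional. Put $\omega=\sum_m\omega_m$.

\paragraph{Representing $\omega$.}
The relation $\chi_x^2=(q-p)\chi_x+pqI$ holds both on $\mathbb C^{G_r}$ and on $\cF$. It reduces any polynomial in the $P_x$ to a linear combination of $I$ and of products $\chi_{x_1}\cdots\chi_{x_t}$ with $x_i\ne x_{i+1}$. By \eqref{eq:free} and \eqref{eq:word}, the normalized trace of a fixed polynomial equals its expectation in $\Omega$ once $r$ is large.

Apply the GNS construction to the restriction of $\omega$ to polynomials in the $A^m_x$. This gives a space $\cK$ with a cyclic unit vector $\xi$. The relations that define projective measurements hold along the whole sequence, so the $A^m_x$ act on $\cK$ as projective measurements. Since $\sum_m\omega_m$ is a product state along the sequence, we get $\omega(W)=\ip\Psi{W\Psi}$ for every polynomial $W$. By \eqref{eq:word}, the vectors $W\Psi$ are dense in $\cK\otimes\cF$.

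\paragraph{Representing $\omega_m$.}
The Cauchy--Schwarz inequality and $\omega_m\le\omega$ give
\[
|\omega_m(W_1^\dagger W_2)|\le\norm{W_1\Psi}\,\norm{W_2\Psi}.
\]
So there is a bounded operator $C_m\succeq0$ with $\omega_m(W_1^\dagger W_2)=\ip{W_1\Psi}{C_mW_2\Psi}$. Evaluating $\omega_m(W_1^\dagger WW_2)$ in two ways shows that $C_m$ commutes with every polynomial $W$. Hence $\Psi_m=C_m^{1/2}\Psi$ satisfies $\ip{\Psi_m}{W\Psi_m}=\omega_m(W)$. This proves the statement about the value, and it proves \eqref{eq:split} for polynomials. Continuity extends \eqref{eq:split} to $\mathfrak A$.\qed

\subsection{Proof of Lemma~\ref{lem:witness}}

We use three properties of the operators $\sigma_x$:
\begin{equation}\label{eq:sigma}
\sigma_x\succeq A^m_x,\qquad \sigma_x\preceq2I,\qquad \sum_x\sigma_x^2\preceq\ell I .
\end{equation}
For the first, note that $N_x\succeq A^m_x$ and that the inverse reverses the order. As $A^m_x$ is a projection, this gives $\sigma_x\succeq2I-2(I+A^m_x)^{-1}=A^m_x$. The second is immediate. For the third, $(2t/(1+t))^2\le t$ for $t\ge0$, so $\sigma_x^2\preceq N_x$, and $\sum_xN_x=\ell I$.

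\paragraph{Mean, variance and norm.}
By \eqref{eq:word}, $Z\Psi=\sqrt{pq}\sum_x\sigma_x\xi\otimes x$. Hence $\ip\Psi{Z\Psi}=0$ and $\norm{Z\Psi}^2\le p\ell=c$. Next, write $Z=\Gamma+L+L^\dagger$, where
\[
\Gamma=(q-p)\sum_x\sigma_x\otimes D_x,\qquad L=\sqrt{pq}\sum_x\sigma_x\otimes V_x .
\]
By \eqref{eq:column} and \eqref{eq:sigma}, $\norm\Gamma\le2$ and $\norm L\le\sqrt c$. Thus $\norm Z\le2\sqrt c+2\le4\sqrt c$.

\paragraph{Compressing to one test.}
Fix $m$, and write $T=T_m$ and $A_x=A^m_x$. Let $T'=\sum_xA_x\otimes D_x$. Both $T$ and $T'$ are projections. The $A_x$ are mutually orthogonal, so $\norm{T-T'}\le\sqrt p$. It follows that
\begin{equation}\label{eq:step1}
\norm{TZT-T'ZT'}\le8\sqrt{cp}.
\end{equation}
By \eqref{eq:sigma}, $A_x\sigma_xA_x\succeq A_x$. Therefore
\begin{equation}\label{eq:step2}
T'\Gamma T'\succeq(1-2p)T'\succeq T-3\sqrt p\,I .
\end{equation}

\paragraph{The off-diagonal term.}
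The operator $T'LT'$ need not have small norm. We approximate it by an element of $\mathfrak A$ whose adjoint nearly annihilates $\Psi$. Let
\[
B_x=A_x\sigma_x(I-A_x),\qquad Q=\sum_xB_x\otimes\chi_x,\qquad F_m=QT\in\mathfrak A .
\]
Since $B_xB_x^\dagger\preceq4A_x$, inequality \eqref{eq:column} gives $\norm{\sum_xB_x\otimes V_x^\dagger}\le2$. Applying \eqref{eq:column} separately to the two terms of $B_x=A_x\sigma_x-A_x\sigma_xA_x$ gives $\norm{\sum_xB_x\otimes V_x}\le\sqrt\ell+2$. Hence, by \eqref{eq:fock},
\[
\norm Q\le2+\sqrt p\,(\sqrt\ell+4)\le6\sqrt c .
\]
Now expand $QT'$ using \eqref{eq:fock}. The $D_x$ part vanishes, because $B_xA_x=0$. The $V_x$ part equals $T'LT'$, because $V_xD_x=0$ and $B_xA_y=A_x\sigma_xA_y$ for $y\ne x$. The $V_x^\dagger$ part has norm at most $2\sqrt p$. Consequently,
\begin{equation}\label{eq:step3}
\norm{F_m-T'LT'}\le\norm Q\sqrt p+2\sqrt p\le8\sqrt{cp}.
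\end{equation}
Combining \eqref{eq:step1}, \eqref{eq:step2}, \eqref{eq:step3} and the adjoint of \eqref{eq:step3}, we obtain
\begin{equation}\label{eq:step4}
T_mZT_m\succeq T_m+F_m+F_m^\dagger-27\sqrt{cp}\,I .
\end{equation}

The vector $Q^\dagger\Psi=\sqrt{pq}\sum_xB_x^\dagger\xi\otimes x$ has norm at most $2\sqrt p$. It is annihilated by $T'$, because $A_xB_x^\dagger=0$. So
\[
\norm{F_m^\dagger\Psi}=\norm{(T-T')Q^\dagger\Psi}\le2p .
\]

\paragraph{Summing over messages.}
Equation \eqref{eq:split} with $W=F_mF_m^\dagger$ shows that $\norm{F_m^\dagger\Psi_m}\le\norm{F_m^\dagger\Psi}\le2p$. With $W=I$, it shows that $\sum_m\norm{\Psi_m}^2=1$. Hence
\[
\sum_m|\ip{\Psi_m}{F_m\Psi_m}|\le2p\sum_m\norm{\Psi_m}\le2p\sqrt\ell=2\sqrt{cp}.
\]
Evaluate \eqref{eq:step4} at $\Psi_m$ and sum over $m$. The total error is at most $(27+4)\sqrt{cp}=31\sqrt\ell/k$.\qed

\subsection{Proof of Proposition~\ref{prop:limit}}

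Let $e_m=(I-T_m)\Psi_m$. By Lemma~\ref{lem:limit}, $\eta=\sum_m\norm{e_m}^2$ equals $1-\limsup_rv_r$. We have
\[
\ip{T_m\Psi_m}{ZT_m\Psi_m}=\ip{\Psi_m}{Z\Psi_m}-2\operatorname{Re}\ip{e_m}{Z\Psi_m}+\ip{e_m}{Ze_m}.
\]
Sum this over $m$. By \eqref{eq:split} and Lemma~\ref{lem:witness}, the first terms on the right add up to zero, and $\sum_m\norm{Z\Psi_m}^2=\norm{Z\Psi}^2\le c$. The Cauchy--Schwarz inequality and the rest of Lemma~\ref{lem:witness} then give
\[
1-\eta-31\sqrt\ell/k\le2\sqrt{c\eta}+(2\sqrt c+2)\eta .
\]
Let $t=(2\sqrt c+2)\sqrt\eta$. We must show that $t\ge1-31\sqrt\ell/k$, so we may assume that $t\le1$. Then $t^2\le t$, and
\[
1-\frac{31\sqrt\ell}k\le\frac{2\sqrt c}{2\sqrt c+2}\,t+\frac{2\sqrt c+3}{(2\sqrt c+2)^2}\,t^2\le\frac{4c+6\sqrt c+3}{4c+8\sqrt c+4}\,t\le t,
\]
as required.\qed

\section{Proof of Theorem~\ref{thm: upper}}\label{app:upper}

Let $\tau$ be as in \eqref{eq:dom}. Every output of $\cN$ is supported on the support of $\tau$, so we may assume that $\tau$ is invertible. Take $R\cong B$, let $\varphi$ be the pure state $\sum_i|i\rangle_R\otimes\tau^{1/2}|i\rangle_B$, and let $\rho$ be its marginal on $R$. For an operator $W$ on $AR$, define a map from $A$ to $B$ by
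\[
\cC_W(X)=\Tr_{AR}\big[W(X\otimes\varphi)\big].
\]
Its Choi matrix is $(I\otimes\tau^{1/2})W^T(I\otimes\tau^{1/2})$. So every linear map from $A$ to $B$ has this form, and $\cC_W$ is completely positive if and only if $W\succeq0$. Moreover, $\cC_I=\mathcal R_\tau$ and $\Tr\cC_W(X)=\Tr(X\,\E W)$. Condition \eqref{eq:dom} and trace preservation thus say that
\[
\cN=k\,\cC_T,\qquad0\preceq T\preceq I,\qquad\E T=pI .
\]

We next replace $T$ by a projection. By its spectral decomposition, $T$ is a finite convex combination $\sum_j\mu_j\Pi^{(j)}$ of projections. Enlarge $R$ by an independent register in the state $\sum_j\mu_j|j\rangle\langle j|$, update $\varphi$ and $\rho$ accordingly, and put $\Pi=\sum_j\Pi^{(j)}\otimes|j\rangle\langle j|$. Then $\Pi$ is a projection, $\E\Pi=pI$ and $\cN=k\,\cC_\Pi$. The map $\cC_W$ is still completely positive for all $W\succeq0$.

The parties share $\ell$ copies of $\varphi$, with $R_1,\dots,R_\ell$ held by the sender. She applies the measurement of Proposition~\ref{prop:round} and sends the outcome $m$, and the receiver outputs $B_m$. This implements
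\[
\cM=\sum_m\cC_{\E_m\Lambda_m}\succeq\ell\cdot\frac{\gamma(c)}c\,\cC_\Pi=\gamma(c)\,\cN .
\]
Hence $\cM=\gamma(c)\cN+(1-\gamma(c))\cN'$ for some channel $\cN'$. By convexity,
\[
\Delta(\cM,\mathcal W)\le\gamma(c)\Delta(\cN,\mathcal W)+1-\gamma(c)
\]
for every channel $\mathcal W$. This is the last claim of the theorem, and taking $\mathcal W=\cN$ gives the bound on $\eps^*(k,\ell)$.\qed

\section{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:main}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The channel.}
Let $A=\mathbb C^{G_r}$, with the projections $P_x$ of \eqref{eq:proj}. Put
\[
H=\frac kn\sum_xP_x,\qquad f=\big(I+|H-I|\big)^{-1},\qquad M_x=\frac kn\,fP_xf+\frac1n\big(I-Hf^2\big).
\]
Clearly $\sum_xM_x=I$. We claim that
\begin{equation}\label{eq:f}
0\preceq I-Hf^2\preceq2(I-f^2),\qquad Hf\succeq I-2|H-I| .
\end{equation}
It suffices to check this at each eigenvalue $\lambda\ge0$ of $H$. If $\lambda\ge1$, then $f=1/\lambda$ and both statements are immediate. If $\lambda=1-t$ with $0\le t\le1$, they read
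\[
0\le\frac{3t+t^2}{(1+t)^2}\le\frac{4t+2t^2}{(1+t)^2},\qquad\frac{1-t}{1+t}\ge1-2t ,
\]
which hold as well. Since $k\ge2$ and $fP_xf\preceq f^2$, \eqref{eq:f} gives $0\preceq M_x\preceq(k/n)I$. So $(M_x)$ defines a $k$-dominated measurement channel $\cN_{n,r}$.

\paragraph{The test.}
Feed the channel one half of the maximally entangled state on two copies of $\mathbb C^{G_r}$, and measure the output in the standard basis. On outcome $x$, accept if the reference is found in the range of $P_x$.

As $P_x^T=P_x$, the channel $\cN_{n,r}$ passes with probability $\sum_x\tr(M_xP_x)$. Expanding $\tr\big((P_xfP_x-P_x)^2\big)\ge0$ gives $\tr(fP_xfP_x)\ge2\tr(fP_x)-p$. By \eqref{eq:free},
\[
\tr\big((H-I)^2\big)=(k/n)^2\,npq\le k/n .
\]
Together with \eqref{eq:f}, these bounds yield
\begin{equation}\label{eq:pass}
\sum_x\tr(M_xP_x)\ge2\tr(Hf)-1\ge1-4\tr|H-I|\ge1-4\sqrt{k/n}.
\end{equation}

\paragraph{An arbitrary protocol.}
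Run the same test on any $\ell$-message protocol. The channel $\mathcal D_m$, followed by the measurement of the output, is a measurement $(A^m_x)_x$ on $B'$. Let $\omega_m$ be the unnormalized joint state of $B'$ and the reference when the sender obtains $m$. The sender acts on neither system. So $\sum_m\omega_m$ is their initial state, which is the product of a state on $B'$ and the maximally mixed state.

These data form a strategy in the sense of Section~\ref{sec:limit}, and its value is the probability that the protocol passes. Hence
\[
\eps(\cN_{n,r},\ell)\ge1-4\sqrt{k/n}-v_r .
\]
Let $r\to\infty$, apply Proposition~\ref{prop:limit}, and then let $n\to\infty$.\qed

\subsection{Proof of Corollary~\ref{cor:main}}

Part (a) follows by comparing the two theorems.

For (b), Theorem~\ref{thm: upper} gives $\ell_\eps(k)/k\le(1+o(1))/(4\eps)$, uniformly in $k$. Conversely, let $c$ be any positive integer with $4(\sqrt c+1)^2<1/\eps$. Theorem~\ref{thm:lower} gives $\eps^*(k,ck)>\eps$ for large $k$. Since $\eps^*(k,\ell)$ is non-increasing in $\ell$, we get $h(\eps)\ge\log_2c$. The largest such $c$ is $(1-o(1))/(4\eps)$.

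For (c), $\delta(k,4k)\ge(1-62/512)^2/36>0.021>e^{-4}$.

For (d), the integer $\ell=\lfloor k^2/2^{10}\rfloor$ satisfies $\ell\ge k$ and $\delta(k,\ell)>0$.\qed

\section{Extensions}\label{app:ext}

\subsection{Fidelity and State Splitting}

The bounds on $\eps^*(k,\ell)$ in both theorems are unchanged if the error is the worst-case infidelity $1-\norm{\sqrt\mu\sqrt\nu}_1^2$. Here $\mu$ and $\nu$ are the outputs of $\cM$ and $\cN$, including the reference.

For the upper bound, $\cM\succeq\gamma(c)\cN$ gives $\mu\succeq\gamma(c)\nu$, and so $\norm{\sqrt\mu\sqrt\nu}_1^2\ge\gamma(c)$. For the lower bound, fidelity does not decrease under the test of Appendix~\ref{app:lower}. Thus $\norm{\sqrt\mu\sqrt\nu}_1\le\sqrt{v_r}+2(k/n)^{1/4}$, and we take the same limits as before.

The lower bound also applies to one-way state splitting, in which the sender transfers a subsystem of a known pure state. Indeed, apply a Stinespring isometry of $\cN_{n,r}$ to the maximally entangled input. Transferring the output subsystem of the resulting state simulates the channel on that input, which is the only input that our test uses.

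\subsection{Channel Coding}

Let $\mathrm{Succ}(\cN,\ell)$ be the optimal entanglement-assisted success probability for sending one of $\ell$ equally likely messages through $\cN$. The non-signaling value for $k$ messages is \cite[Eq.~(1)]{ob}
\[
\mathrm{Succ}^{\mathrm{NS}}(\cN,k)=\max\big\{\Tr\big[T\,(\cN\otimes\mathrm{id})(\varphi)\big]:\ 0\preceq T\preceq I,\ \E T=pI\big\}.
\]
Here $\varphi$ ranges over pure states on $AR$, the test $T$ acts on $BR$, and $\E$ averages $R$ against the marginal of $\varphi$. For classical channels \cite{bf} and for measurement channels \cite{ob},
\begin{equation}\label{eq:coding}
\mathrm{Succ}(\cN,\ell)\ge\beta\cdot\frac k\ell\,\mathrm{Succ}^{\mathrm{NS}}(\cN,k)
\end{equation}
holds with $\beta=1-(1-1/k)^\ell$.

\begin{theorem}
The largest $\beta$ for which \eqref{eq:coding} holds for all quantum channels satisfies $\gamma(\ell/k)\le\beta\le1-\delta(k,\ell)$. In particular, $\beta=1-(1+o(1))\,k/(4\ell)$ for $k\ll\ell\ll k^2$. The upper bound already holds for classical-quantum channels.
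\end{theorem}

\begin{proof}
For the lower bound, take an optimal pair $(\varphi,T)$, and make $T$ a projection as in Appendix~\ref{app:upper}. We use position-based coding \cite{ajw}. The parties share $\ell$ copies of $\varphi$, and to send $m$ the sender feeds $A_m$ to the channel. The receiver applies the measurement of Proposition~\ref{prop:round} to $BR_1\cdots R_\ell$. Each message is decoded correctly with probability at least $\frac{\gamma(c)}c\,\mathrm{Succ}^{\mathrm{NS}}(\cN,k)$.

For the upper bound, let $\cN$ map the classical input $x\in[n]$ to the state $kP_x/|G_r|$. Take $\varphi$ maximally entangled and $T=\frac nk\sum_xM_x\otimes|x\rangle\langle x|$. This pair is feasible, so \eqref{eq:pass} gives $\mathrm{Succ}^{\mathrm{NS}}(\cN,k)\ge1-4\sqrt{k/n}$.

In any code for $\cN$, the sender chooses the input by applying a measurement $(A^m_x)_x$ to her half of a shared state $\psi$ on $A'B'$. The receiver applies a measurement $(\Lambda_m)$ to $B'B$. Let $\Phi$ be the maximally entangled state on $B$ and a copy $\tilde B$. For $W$ on $A'\tilde B$, put
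\[
\omega_m(W)=\Tr\big[(W\otimes\Lambda_m)(\psi\otimes\Phi)\big].
\]
These data form a strategy. Since $\Tr_{\tilde B}[(P_x)_{\tilde B}\,\Phi]=P_x/|G_r|$, the success probability of the code is $\frac k\ell\sum_m\omega_m(T_m)\le\frac k\ell v_r$. Let $r\to\infty$, apply Proposition~\ref{prop:limit}, and then let $n\to\infty$.
\end{proof}

\end{document}
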